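\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsrefs}

\newcommand\CH{\mathsf{CH}}
\newcommand\clubf{\clubsuit_{\mathrm{fin}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\title{An Ostaszewski space from $\clubsuit$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principle $\clubsuit$, with no assumption on the continuum, implies
that there is an Ostaszewski space. Guessing modulo finite sets is
enough, and every finite power of the space is hereditarily separable.
\end{abstract}


\maketitle

An Ostaszewski space is a Hausdorff space of cardinality $\aleph_1$ that
is locally compact, locally countable, countably compact, perfectly
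normal and hereditarily separable, and in which every open set is
countable or co-countable. Such a space cannot be compact. Ostaszewski
\cite{Ost} formulated the guessing principle $\clubsuit$ (defined below)
in order to build one, and his construction uses both $\clubsuit$ and
$\CH$. The two hypotheses have separate jobs. The first gives every
uncountable set a co-countable closure. The second lists the countably
infinite sets, so that each can be given an accumulation point. Devlin
observed that $\clubsuit+\CH$ is equivalent to $\diamondsuit$, and Shelah
\cite{Shelah} proved that $\clubsuit$ is consistent with the failure of
$\CH$. This leaves the question, usually attributed to Juh\'asz, of
whether $\clubsuit$ alone yields an Ostaszewski space. We know of no
earlier answer. We prove in Theorem \ref{main} that it does.

Some hypothesis is needed. Weiss \cite{Weiss} showed that there are no
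Ostaszewski spaces under $\mathsf{MA}+\neg\CH$, and Eisworth and Roitman
\cite{ER} found a model of $\CH$ with none. In the other direction,
Juh\'asz \cite{Juhasz} replaced $\clubsuit$ by a weaker principle
$(\mathsf t)$ while retaining $\CH$, and Moore, Hru\v s\'ak and
D\v zamonja \cite{MHD} obtained the space from a parametrized diamond
principle. Each of these two hypotheses implies that the splitting number
$\mathfrak s$ is $\aleph_1$. Neither follows from $\clubsuit$, since
Mildenberger \cite{Mild} has shown that $\clubsuit$ is consistent with
$\mathfrak h=\aleph_2$, and $\mathfrak h\le\mathfrak s$.

Our starting point is Dow's construction \cite{Dow} of an Efimov space
with character less than $\mathfrak s$. That construction has to keep
locally countable topologies on $\omega_1$ countably compact in a model
where the countable sets are too many to be treated one at a time. It
does so by means of the stationary covering property, which comes from
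\cite{DPM}. This property says that any stationary family of the basic
compact neighborhoods covers all but a compact part of the space, and it
implies countable compactness without mentioning sequences. In
\cite{Dow} it is obtained from Cohen reals and then preserved along an
iteration. We observe that a property of this kind, being a statement
about uncountable sets of indices, is within the reach of $\clubsuit$.
We cannot guess a closed discrete sequence, but we can guess
neighborhoods that avoid it. The next point to be added is then given a
very large compact neighborhood, one that contains everything the guessed
neighborhoods left out.

\section{Preliminaries and outline}

This section collects the guessing principles and the description of
locally countable topologies on $\omega_1$ that we use. In Section 2 we
isolate a condition on the limit stages, called sealing, that makes the
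space countably compact. In Section 3 we show that sealing is compatible
with the requirement that gives hereditary separability. The space is
assembled in Section 4, and Section 5 has consequences and questions.

Limit ordinals are nonzero. A ladder on a countable limit ordinal
$\delta$ is a cofinal subset of $\delta$ of order type $\omega$.

\begin{definition}
The principle $\clubsuit$ asserts that there are ladders $E_\delta$, one
on each countable limit ordinal $\delta$, such that every uncountable
$A\subseteq\omega_1$ contains some $E_\delta$. The principle $\clubf$
asks only that $E_\delta\setminus A$ be finite for some $\delta$.
\end{definition}

D\v zamonja and Shelah \cite{DzSh} showed that $\clubf$ does not imply
$\clubsuit$. We will use only $\clubf$. To deal with finite powers we
need to guess finite sets, and we identify an $n$-element set of ordinals
with its increasing enumeration $\langle t(i):i<n\rangle$.

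\begin{definition}
A block ladder on $\delta$ is a sequence $\langle t_k:k\in\omega\rangle$
of nonempty finite subsets of $\delta$, all of the same size, such that
$\max t_k<\min t_{k+1}$ for all $k$ and $\bigcup_k t_k$ is cofinal in
$\delta$.

A guessing sequence assigns a block ladder
$\langle t^\delta_k:k\in\omega\rangle$ to each countable limit ordinal
$\delta$ so that the following holds. Whenever $n\ge1$ and $\mathcal A$
is an uncountable family of pairwise disjoint $n$-element subsets of
$\omega_1$, there are arbitrarily large $\delta<\omega_1$ such that
$t^\delta_k\in\mathcal A$ for all but finitely many $k$.
\end{definition}

\begin{lemma}\label{guess}
If $\clubf$ holds, then there is a guessing sequence.
\end{lemma}

\begin{proof}
Let the ladders $E_\delta$ witness $\clubf$, and let
$\langle e^\delta_k:k\in\omega\rangle$ be the increasing enumeration of
$E_\delta$. Fix a one-to-one enumeration
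$\langle b_\xi:\xi<\omega_1\rangle$ of the nonempty finite subsets of
$\omega_1$. If some final segment of
$\langle b_{e^\delta_k}:k\in\omega\rangle$ is a block ladder on $\delta$,
we take such a final segment as the block ladder assigned to $\delta$.
Otherwise we put $t^\delta_k=\{e^\delta_k\}$.

Let $\mathcal A$ be as in the definition and let $\beta<\omega_1$. For
each countable ordinal $\eta$, all but countably many members of
$\mathcal A$ have both their index and their minimum above $\eta$. We can
therefore choose $\xi_\alpha>\beta$, by recursion on $\alpha<\omega_1$,
so that $b_{\xi_\alpha}\in\mathcal A$ and
\[
\max\bigl(\{\xi_\alpha\}\cup b_{\xi_\alpha}\bigr)<
\min\bigl(\{\xi_\gamma\}\cup b_{\xi_\gamma}\bigr)
\qquad\text{whenever }\alpha<\gamma .
\]
Take $\delta$ such that $E_\delta\setminus\{\xi_\alpha:\alpha<\omega_1\}$
is finite. Then $\delta>\beta$, and the displayed inequality shows that a
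final segment of $\langle b_{e^\delta_k}:k\in\omega\rangle$ is a block
ladder on $\delta$ consisting of members of $\mathcal A$. Hence
$t^\delta_k\in\mathcal A$ for all but finitely many $k$.
\end{proof}

We describe our topologies by coherent sequences. These belong to
Koppelberg's theory of minimally generated Boolean algebras \cite{Kopp}.
In \cite{Dow} a coherent sequence consists of subsets of $\omega$, from
which compact neighborhoods $\widehat a_\alpha$ are derived. Here it is
more convenient to work with the neighborhoods directly. Given sets
$U_\alpha$ and a set $A$ of indices, we write $U[A]$ for
$\bigcup_{\alpha\in A}U_\alpha$.

\begin{definition}
Let $\lambda\le\omega_1$, and let $\alpha\in U_\alpha\subseteq\alpha+1$
for each $\alpha<\lambda$. For $\beta\le\lambda$, let $X_\beta$ be the
set $\beta$ with the topology generated by the sets $U_\alpha$ and
$\beta\setminus U_\alpha$ for $\alpha<\beta$. The sequence
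$\langle U_\alpha:\alpha<\lambda\rangle$ is coherent if
$U_\beta\cap\beta$ is clopen in $X_\beta$ for every $\beta<\lambda$.
\end{definition}

\begin{proposition}\label{basic}
Let $\langle U_\alpha:\alpha<\lambda\rangle$ be coherent and let
$\gamma\le\lambda$.
\begin{enumerate}
\item The space $X_\gamma$ is Hausdorff, and $X_\beta$ is an open
subspace of $X_\gamma$ for each $\beta\le\gamma$.
\item For $\alpha<\gamma$, the sets $U_\alpha\setminus U[F]$, with
$F\subseteq\alpha$ finite, are compact and open and form a local base at
$\alpha$.
\item Every compact subset of $X_\gamma$ is contained in $U[F]$ for some
finite $F\subseteq\gamma$. In particular it is bounded in $\gamma$ if
$\gamma$ is a limit ordinal.
\item If $\gamma$ is countable, then $X_\gamma$ has only countably many
compact open subsets.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\gamma$. The clopen set $U_\alpha$ separates
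$\alpha$ from all larger ordinals, and $\beta=U[\beta]$ is open. If
$\beta\le\alpha<\gamma$, then $U_\alpha\cap\alpha$ is clopen in
$X_\alpha$ and $X_\beta$ is a subspace of $X_\alpha$. So
$U_\alpha\cap\beta$ is clopen in $X_\beta$, and this proves (1).

By (1), a local base at $\alpha$ can be computed in $X_{\alpha+1}$, where
it has the stated form. Any open cover of $U_\alpha$ thus has a member
that contains some $U_\alpha\setminus U[F]$. What remains is a closed
subset of $U[F]$, which is compact by the induction hypothesis. This
proves (2). Item (3) holds because the $U_\alpha$ form an open cover, and
(4) holds because a compact open set is a finite union of the basic sets
in (2).
\end{proof}

We let $X_\beta^+$ be the compact Hausdorff space obtained by adding to
$X_\beta$ a point $\infty$ whose basic neighborhoods are the sets
$X_\beta^+\setminus U[F]$, with $F\subseteq\beta$ finite.

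\section{The bounded covering property of coherent sequences}

A coherent $\omega_1$-sequence has the stationary covering property of
\cites{DPM,Dow} if, for every stationary $A$, there is a finite $F$ with
$U[A]\cup U[F]=\omega_1$. The following variant allows any uncountable
$A$, but asks only that bounded sets be covered.

\begin{definition}
A coherent sequence $\langle U_\alpha:\alpha<\omega_1\rangle$ has the
bounded covering property if, for every uncountable
$A\subseteq\omega_1$ and every $\beta<\omega_1$, there is a finite
$F\subseteq\omega_1$ such that $\beta\subseteq U[A]\cup U[F]$.
\end{definition}

The proof of the next lemma is the one given in \cite{Dow} for the
stationary covering property.

\begin{lemma}\label{cc}
If a coherent $\omega_1$-sequence has the bounded covering property, then
$X_{\omega_1}$ is countably compact.
\end{lemma}

\begin{proof}
Suppose that $S$ is a countably infinite set with no accumulation point,
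and fix $\beta<\omega_1$ with $S\subseteq\beta$. Each $U_\xi$ is compact,
so each $S\cap U_\xi$ is finite. Since $S$ has only countably many finite
subsets, there are a finite $H$ and an uncountable $A$ such that
$S\cap U_\xi=H$ for all $\xi\in A$. Choose a finite $F$ with
$\beta\subseteq U[A]\cup U[F]$. Then $S=H\cup(S\cap U[F])$ is finite, a
contradiction.
\end{proof}

For the rest of this section and the next, fix a guessing sequence. Let
$n(\delta)$ be the common size of the sets $t^\delta_k$, and let
\[
D_\delta=\{t^\delta_k:k\in\omega\}\subseteq\delta^{\,n(\delta)} .
\]
When the sets $U_\alpha$ have been defined for all $\alpha<\delta$, we put
\[
O^\delta_j=\bigcup_{k\ge j}U[t^\delta_k]\qquad(j\in\omega).
\]
These form a decreasing sequence of open subsets of $X_\delta$.

\begin{definition}
A coherent sequence of length greater than the limit ordinal $\delta$ is
sealed at $\delta$ if, for every $j\in\omega$, there is a finite
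$F\subseteq\delta$ such that
\[
\delta\setminus U_\delta\subseteq O^\delta_j\cup U[F].
\]
\end{definition}

In Ostaszewski's construction a new point receives a small neighborhood,
built around a sequence that is meant to converge to it. Sealing reverses
this: it is the complement of $U_\delta$ in $X_\delta$ that has to be
small.

\begin{lemma}\label{seal}
A coherent $\omega_1$-sequence that is sealed at every countable limit
ordinal has the bounded covering property.
\end{lemma}

\begin{proof}
Let $A$ be uncountable and let $\beta<\omega_1$. Applying the guessing
sequence to $\{\{\xi\}:\xi\in A\}$, we find $\delta>\beta$ and
$j\in\omega$ such that $t^\delta_k\subseteq A$ for all $k\ge j$. Thus
$O^\delta_j\subseteq U[A]$. If $F$ is as in the definition of sealing for
this $j$, then
\[
\beta\subseteq\delta\subseteq U_\delta\cup O^\delta_j\cup U[F]
\subseteq U[A]\cup U[F\cup\{\delta\}] . \qedhere
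\]
\end{proof}

\section{Keeping the guessed sets dense}

Hereditary separability will come from the requirement that each
$D_\delta$ accumulate at everything above $\delta$. For $n(\delta)=1$
this is Ostaszewski's requirement. Conditions of the same kind for finite
powers go back to Kunen (see \cite{Neg}).

\begin{definition}
A coherent sequence of length $\beta$, where
$\omega\le\beta\le\omega_1$, is dense if, for every countable limit
ordinal $\delta\le\beta$, the closure of $D_\delta$ in
$(X_\beta^+)^{n(\delta)}$ contains
$\bigl([\delta,\beta)\cup\{\infty\}\bigr)^{n(\delta)}$.
\end{definition}

Note that the tuples in this last set may have repeated coordinates.

\begin{lemma}\label{limit}
Let $\beta\le\omega_1$ be a limit ordinal. If every infinite proper
initial segment of a coherent $\beta$-sequence is dense, then the whole
sequence is dense.
\end{lemma}

\begin{proof}
If $\delta=\beta<\omega_1$, the only point to consider is
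$\langle\infty,\dots,\infty\rangle$. The tuples $t^\beta_k$ converge to
it, since compact subsets of $X_\beta$ are bounded.

Now let $\delta<\beta$. Take a point $z$ of
$\bigl([\delta,\beta)\cup\{\infty\}\bigr)^{n(\delta)}$ and a basic
product neighborhood $N$ of $z$. Each factor of $N$ is a compact open
subset of $X_\beta$ or the complement of one. Choose $\gamma$ with
$\delta\le\gamma<\beta$ so that $X_\gamma$ contains these finitely many
compact sets. Then $z$ belongs to $(X_\gamma^+)^{n(\delta)}$, and the
trace of $N$ on that space is a neighborhood of $z$. The initial segment
of length $\gamma$ is dense, so $N$ meets $D_\delta$.
\end{proof}

The next lemma is the main step. When we seal at $\beta$, all of
$X_\beta$ outside a small part of $O^\beta_0$ goes into the compact set
$U_\beta$, and the danger is that some earlier $D_\delta$ goes with it.
This can be avoided because the points of the ladder on $\beta$ are
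themselves above $\delta$, so that density already puts members of
$D_\delta$ into their neighborhoods.

\begin{lemma}\label{successor}
Let $\omega\le\beta<\omega_1$ and let
$\langle U_\alpha:\alpha<\beta\rangle$ be a dense coherent sequence.
There is a set $U_\beta$ such that
$\langle U_\alpha:\alpha\le\beta\rangle$ is coherent and dense and, if
$\beta$ is a limit ordinal, is sealed at $\beta$.
\end{lemma}

\begin{proof}
For $j\in\omega$, let $O_j=O^\beta_j$ if $\beta$ is a limit ordinal, and
let $O_j=X_\beta$ otherwise. A \emph{task} consists of
\begin{enumerate}
\item a limit ordinal $\delta\le\beta$,
\item a partition of $n(\delta)$ into three possibly empty sets $I_0$,
$I_1$ and $J$,
\item for each $i\in J$, a compact open $N_i\subseteq X_\beta$ that meets
$[\delta,\beta)$, and
\item a compact open $K\subseteq X_\beta$.
\end{enumerate}
There are only countably many tasks, by Proposition \ref{basic}. A pair
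$(P,W)$ of subsets of $X_\beta$ \emph{completes} the task if there is a
$t\in D_\delta$ such that
\[
t(i)\in P\setminus K\ \ (i\in I_0),\qquad
t(i)\in W\setminus K\ \ (i\in I_1),\qquad
t(i)\in N_i\ \ (i\in J).
\]

\begin{claim}\label{find}
Given a task, a number $j\in\omega$ and a compact open
$L\subseteq X_\beta$, there is a $t\in D_\delta$ such that
$t(i)\in O_j\setminus L$ for $i\in I_0\cup I_1$ and $t(i)\in N_i$ for
$i\in J$.
\end{claim}

\begin{proof}[Proof of Claim]
For each $i\in J$ pick $z(i)\in N_i\cap[\delta,\beta)$. There are three
cases.

Suppose first that $\beta$ is a successor. Put $z(i)=\infty$ for
$i\in I_0\cup I_1$. By density, $D_\delta$ meets the neighborhood of $z$
that has the factor $X_\beta^+\setminus L$ at these coordinates and the
factor $N_i$ at each $i\in J$. Any $t$ in the intersection is as
required.

Suppose next that $\beta$ is a limit and $\delta<\beta$. Since $L$ is
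bounded in $\beta$, we can choose $k\ge j$ so that $\xi=\min t^\beta_k$
is above $\delta$ and above every member of $L$. Then
$U_\xi\setminus L$ is a neighborhood of $\xi$ contained in
$O_j\setminus L$. Put $z(i)=\xi$ for all $i\in I_0\cup I_1$. Apply
density to $z$, using the factor $U_\xi\setminus L$ at these coordinates
and the factor $N_i$ at each $i\in J$.

Suppose finally that $\delta=\beta$. Then $[\delta,\beta)$ is empty, and
hence so is $J$. Take $t=t^\beta_k$, where $k\ge j$ is so large that
$t^\beta_k$ is disjoint from $L$. For every $i$ we have
$t(i)\in U_{t(i)}\subseteq O_j$.
\end{proof}

List the tasks in type $\omega$, and let $\{y_j:j\in\omega\}$ enumerate
$\beta$. Starting with $P_0=W_0=\emptyset$, we define increasing
sequences of compact open sets $P_j$ and $W_j$ with
$P_j\cap W_j=\emptyset$. At step $j$, apply Claim \ref{find} to the
$j$th task, the number $j$ and the set $L=P_j\cup W_j\cup K$, where $K$
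comes from that task. The resulting tuple $t$ has distinct coordinates.
So we may choose pairwise disjoint compact open sets $V_i$, for
$i\in I_0\cup I_1$, such that $t(i)\in V_i\subseteq O_j\setminus L$. Put
\[
W_{j+1}=W_j\cup\bigcup_{i\in I_1}V_i,\qquad
P_{j+1}=P_j\cup\bigcup_{i\in I_0}V_i\cup(U_{y_j}\setminus W_{j+1}).
\]
These sets are compact, open and disjoint. Their union contains $y_j$,
and the pair $(P_{j+1},W_{j+1})$ completes the $j$th task.

Let $P=\bigcup_jP_j$ and $W=\bigcup_jW_j$. These two open sets partition
$X_\beta$, and $(P,W)$ completes every task. Define
$U_\beta=P\cup\{\beta\}$. As $P$ is clopen, the extended sequence is
coherent.

The sets $O_j$ decrease, so $W\setminus W_j\subseteq O_j$ for every $j$.
Also, the compact set $W_j$ is contained in $U[F]$ for some finite
$F\subseteq\beta$. Since $W=\beta\setminus U_\beta$, the sequence is
sealed at $\beta$ when $\beta$ is a limit.

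It remains to check density. Let $\delta\le\beta$ be a limit ordinal and
let $z\in\bigl([\delta,\beta]\cup\{\infty\}\bigr)^{n(\delta)}$. Let $I_0$
be the set of $i$ with $z(i)=\beta$, let $I_1$ be the set of $i$ with
$z(i)=\infty$, and let $J$ be the set of remaining coordinates. In
$X_{\beta+1}^+$, the points $\beta$ and $\infty$ have local bases
consisting, respectively, of the sets
\[
(P\setminus K)\cup\{\beta\}\qquad\text{and}\qquad
(W\setminus K)\cup\{\infty\},
\]
where $K$ ranges over the compact open subsets of $X_\beta$. Thus every
neighborhood of $z$ contains a product with the first of these sets at
the coordinates in $I_0$, the second at the coordinates in $I_1$, and a
compact open neighborhood $N_i\subseteq X_\beta$ of $z(i)$ at each
$i\in J$. These data form a task. Since $(P,W)$ completes it, the product
meets $D_\delta$.
\end{proof}

\section{The final space}

We can now put the pieces together.

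\begin{theorem}\label{main}
Assume $\clubsuit$, or just $\clubf$. Then there is a zero-dimensional
Ostaszewski space $X$. Moreover, every finite power of the one-point
compactification of $X$ is hereditarily separable.
\end{theorem}

\begin{proof}
Fix a guessing sequence, using Lemma \ref{guess}. Put $U_n=\{n\}$ for
$n\in\omega$. By Lemma \ref{limit} this coherent $\omega$-sequence is
dense. Continue by recursion, using Lemma \ref{successor} to choose
$U_\beta$ for each $\beta\ge\omega$ and Lemma \ref{limit} to pass limit
stages. We obtain a dense coherent $\omega_1$-sequence that is sealed at
every countable limit ordinal. Let $X=X_{\omega_1}$ and
$X^+=X_{\omega_1}^+$.

By Proposition \ref{basic}, $X$ is Hausdorff, zero-dimensional, locally
compact and locally countable. It is not compact, and $X^+$ is its
one-point compactification. By Lemmas \ref{seal} and \ref{cc}, $X$ is
countably compact.

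\begin{claim}\label{tail}
If $n\ge1$ and $\mathcal A$ is an uncountable family of pairwise disjoint
$n$-element subsets of $\omega_1$, then there are a countable
$\mathcal B\subseteq\mathcal A$ and a $\delta<\omega_1$ such that the
closure of $\mathcal B$ in $X^n$ contains $[\delta,\omega_1)^n$.
\end{claim}

\begin{proof}[Proof of Claim]
Choose $\delta$ such that $D_\delta\setminus\mathcal A$ is finite, and
let $\mathcal B=D_\delta\cap\mathcal A$. Then $n(\delta)=n$, so by
density the closure of $D_\delta$ contains $[\delta,\omega_1)^n$. The
finite set $D_\delta\setminus\mathcal B$ is closed and is disjoint from
$[\delta,\omega_1)^n$. Hence $[\delta,\omega_1)^n$ is contained in the
closure of $\mathcal B$.
\end{proof}

The case $n=1$ shows that every uncountable closed set is co-countable.
Hence every open set is countable or co-countable.

\begin{claim}
The space $X$ is perfectly normal.
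\end{claim}

\begin{proof}[Proof of Claim]
Of two disjoint closed sets, at least one is countable. That one is
compact, because $X$ is countably compact. It is therefore covered by
finitely many compact open sets that miss the other, and so $X$ is
normal. A countable open set is trivially an $F_\sigma$. A co-countable
open set is the union of a closed set $[\beta,\omega_1)$ and a countable
set, so it is an $F_\sigma$ as well.
\end{proof}

\begin{claim}
For each $m\ge1$, the space $(X^+)^m$ is hereditarily separable.
\end{claim}

\begin{proof}[Proof of Claim]
If not, there is a sequence $\langle z_\alpha:\alpha<\omega_1\rangle$ in
$(X^+)^m$ such that no $z_\alpha$ is in the closure of
$\{z_\gamma:\gamma<\alpha\}$. Every uncountable subsequence has the same
property. We may therefore assume that each coordinate map
$\alpha\mapsto z_\alpha(i)$ is either constant, or one-to-one with values
in $\omega_1$. The points $z_\alpha$ are distinct, so at least one
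coordinate is of the second kind. Let $c_\alpha$ be the set of values
that $z_\alpha$ takes at the coordinates of the second kind.

Each ordinal belongs to at most $m$ of the sets $c_\alpha$. Thinning out
again, we may assume that these sets are pairwise disjoint and of a
common size $n$. We may also assume that, for each $i$ of the second
kind, the position of $z_\alpha(i)$ in $c_\alpha$ does not depend on
$\alpha$. Then there is a map $\varphi:X^n\to(X^+)^m$, each coordinate of
which is a constant or a projection, such that
$\varphi(c_\alpha)=z_\alpha$ for all $\alpha$.

Apply Claim \ref{tail} to $\{c_\alpha:\alpha<\omega_1\}$ to get
$\mathcal B$ and $\delta$. Choose $\alpha$ so large that
$\mathcal B\subseteq\{c_\gamma:\gamma<\alpha\}$ and
$c_\alpha\cap\delta=\emptyset$. Then $c_\alpha$ is in the closure of
$\mathcal B$. Since $\varphi$ is continuous, $z_\alpha$ is in the closure
of $\{z_\gamma:\gamma<\alpha\}$, a contradiction.
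\end{proof}

In particular $X$ is hereditarily separable, and so it is an Ostaszewski
space.
\end{proof}

The sequence just constructed has the stationary covering property too.
Indeed, if $A$ is any uncountable set, then $X\setminus U[A]$ is closed
and disjoint from $A$. It is therefore countable, hence compact, and
hence contained in $U[F]$ for some finite $F$.

\section{The Moore--Mr\'owka problem and the splitting number}

The Moore--Mr\'owka problem asks whether compact spaces of countable
tightness are sequential. Dow and Eisworth \cite{DE} proved that a
positive answer is consistent with $\CH$. The other half of
$\diamondsuit$ does decide the problem.

\begin{corollary}
If $\clubf$ holds, then there is a compact Hausdorff space that is not
sequential and has all finite powers hereditarily separable. In
particular it has countable tightness.
\end{corollary}

\begin{proof}
Take the space $X^+$ of Theorem \ref{main}. Since $X$ is countably
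compact, no sequence from $X$ converges to $\infty$. So $X$ is
sequentially closed in $X^+$, but it is not closed.
\end{proof}

Combining Theorem \ref{main} with the consistency of
$\clubsuit+\mathfrak h=\aleph_2$ from \cite{Mild}, we get the following.

\begin{corollary}
It is consistent that $\mathfrak h=\aleph_2$, so that $\mathfrak b$ and
$\mathfrak s$ both exceed $\aleph_1$, and that there is an Ostaszewski
space with all finite powers hereditarily separable.
\end{corollary}

Two familiar consequences of $\clubsuit$ are each too weak for Theorem
\ref{main}. The first is the stick principle, which says that there are
$\aleph_1$ countably infinite sets such that every uncountable subset of
$\omega_1$ contains one of them. It follows from $\CH$, and so it holds
in the model of \cite{ER}. The second is the principle $(\mathsf t)$,
which holds after adding one Cohen real \cite{Juhasz}. Adding a Cohen
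real to a model of $\mathsf{MA}+\neg\CH$ leaves $\mathfrak p>\aleph_1$
\cite{Roitman}, and then there are no Ostaszewski spaces. To see this,
take a countable dense subset of such a space and consider the traces on
it of the complements of the compact open sets. They generate a free
filter with at most $\aleph_1$ generators, and an infinite
pseudointersection of that filter would be closed and discrete.

Our method does not settle Juh\'asz's other question, whether
$\clubsuit$ implies that there is a Suslin tree. We also leave the
following open.

\begin{enumerate}
\item Do the stick principle and $(\mathsf t)$ together imply that there
is an Ostaszewski space?
\item Does Theorem \ref{main} remain true if countably many ladders are
allowed on each $\delta$?
\item Does $\clubsuit$ imply that there is a countably compact, perfectly
normal manifold that is not compact?
\end{enumerate}

\end{document}
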